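# Absorption of Ultralight Boson Clouds before the Common Envelope Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superradiant boson clouds in comparable-mass black hole binaries have been proposed to form common envelopes that leave eccentricities of $\mathcal O(0.1)$ in the band of ground-based detectors. In this work, we follow the approach to this phase for arbitrary mass ratio and eccentricity, including the orbital motion and the horizons. We obtain in closed form the rate at which a cloud tunnels to a distant companion and is absorbed, together with the backreaction on the orbit. The optical depth scales as $\alpha^{-2}$, where $\alpha$ is the gravitational fine structure constant, and has a lower bound valid for every eccentricity. An aligned $|211\rangle$ cloud is absorbed at roughly 20 to 30 Bohr radii, long before the proposed molecular transitions. Adiabatic evolution generates no eccentricity. Absorption can generate it, but for equal masses and $\alpha=0.1$ at most about $0.01$ remains at one Bohr radius.

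## I. Introduction

A spinning black hole can amplify a light scalar field and surround itself with a hydrogen-like cloud, known as a gravitational atom [1,2]. The cloud may hold several percent of the black hole mass. It then changes how a binary inspirals, which makes gravitational waves a probe of the field.

Most studies treat the companion as a tidal perturbation. It drives level transitions [3], mixes the cloud with decaying levels [4], ionizes it [5], and changes the eccentricity at resonances [6,7]. For comparable masses this description fails when the separation approaches the cloud size, and the system becomes a gravitational molecule [8]. Guo, Zhang, Yang and Zhang [9] studied this common envelope phase using the eigenstates of two fixed Coulomb centers, mainly for equal masses and small eccentricity. They concluded that superradiant clouds generically reach this phase and that adiabatic evolution makes the eccentricity grow. They also found that a transition at 2.79 Bohr radii leaves $e=\mathcal O(0.1)$ in the LIGO-Virgo-KAGRA (LVK) band. The ionization of molecules was studied in Ref. [10].

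Whether the cloud lasts that long is disputed. Reference [11] found rapid loss to the $|21{-1}\rangle$ level of the companion, while Ref. [9] found this channel weak once rotation is included. Reference [12] considered losses through the $s$ levels of the host. The closest work to ours is that of Yang and Su [13], who included the $s$ levels of the companion in a numerical variational calculation with the holes held fixed. In that approximation, half of a $|211\rangle$ cloud does not couple to those levels.

In this work, we solve the absorption problem analytically at large separation, for any mass ratio and any bound Kepler orbit. We adapt the Holstein–Herring treatment of tunneling [14] to freely falling centers, which sums over all $s$ levels of the companion at once. This gives the absorption rate, Eq. (16), a bound on the surviving mass that is uniform in eccentricity, Eq. (20), and the evolution of the orbit, Eqs. (23) and (24). For aligned clouds in black hole binaries, these results replace the survival and eccentricity conclusions of Ref. [9]. They are matched asymptotic expansions, controlled as $\alpha\to0$. The numbers we quote are evaluations of the leading terms.

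Section II sets up the problem. Sections III and IV treat circular and eccentric orbits. We discuss the survival of the cloud in Sec. V and the orbital evolution in Sec. VI, and conclude in Sec. VII. The appendices contain error estimates and independent checks.

## II. Gravitational molecule with horizons

Let hole 1 host a cloud of bosons with mass $\mu$, and let hole 2 be the companion. With $\hbar=c=1$, define $\alpha=GM_1\mu$, $q=M_2/M_1$ and $Z=1+q$. From now on we measure lengths in Bohr radii $1/(\mu\alpha)$, times in $1/(\mu\alpha^2)$ and masses in $M_1$. In these units $G=1$.

We assume $\alpha,\,q\alpha\ll1$ and a cloud mass $M_c\ll\min(1,q)$. The normalized wave function obeys

$$
i\partial_t\psi=\left(-\frac12\nabla^2-\frac{1}{|\mathbf x-\mathbf X_1|}-\frac{q}{|\mathbf x-\mathbf X_2|}\right)\psi. \tag{1}
$$

The separation $\mathbf R=\mathbf X_2-\mathbf X_1$ follows a Kepler orbit with semimajor axis $a$, eccentricity $e$, semilatus rectum $p=a(1-e^2)$ and mean frequency $\Omega=\sqrt{Z/a^3}$. Angle brackets denote time averages over an orbit.

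A black hole absorbs a long-wavelength scalar at a rate equal to its horizon area times the local density [5,15]. The companion therefore removes mass at the rate

$$
\dot M_c=-\gamma M_c,\qquad \gamma=\mathcal A\,\big\langle|\psi(\mathbf X_2)|^2\big\rangle,\qquad \mathcal A=8\pi\tilde r_+q^2\alpha^3. \tag{2}
$$

Here $\tilde r_+\in[1,2]$ is its horizon radius in units of $GM_2$. Applied to the companion's own $|n00\rangle$ levels, Eq. (2) reproduces their known widths [16]. Higher partial waves are absorbed more slowly, by a factor $\alpha^3$ or smaller.

Gravitational radiation shrinks the orbit according to [17]

$$
\dot p=-\frac{64}{5}\,\frac{qZ\alpha^5}{p^3}\,(1-e^2)^{3/2}\left(1+\frac78e^2\right). \tag{3}
$$

Absorption scales as $\alpha^3$ and the inspiral as $\alpha^5$. Even a very small density at the companion can thus drain the cloud.

To find this density we use the nonrotating frames that fall with the holes. Let $\mathbf y_j=\mathbf x-\mathbf X_j$, $\mathbf V_j=\dot{\mathbf X}_j$, $Z_1=1$ and $Z_2=q$, and let $j'$ denote the other hole. The substitution

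$$
\psi=e^{iS_j}\psi_j(\mathbf y_j,t),\qquad S_j=\mathbf V_j\cdot\mathbf y_j+\int^t\left(\frac12V_j^2+\frac{Z_{j'}}{R}\right)dt \tag{4}
$$

turns Eq. (1) exactly into

$$
\begin{aligned}
i\partial_t\psi_j&=\left(-\frac12\nabla^2-\frac{Z_j}{y_j}+W_j\right)\psi_j,\\
W_1&=-q\left(\frac1{|\mathbf y_1-\mathbf R|}-\frac1R-\frac{\mathbf y_1\cdot\mathbf R}{R^3}\right).
\end{aligned} \tag{5}
$$

The tidal potential $W_2$ has the same form with the holes interchanged. The dipole term is subtracted because the holes fall freely. This subtraction is absent for fixed centers.

## III. Cloud absorption in circular orbits

We take the cloud to be in an atomic state $\varphi$ with $\ell=|m|=n-1$, quantized along the orbital axis. This includes the superradiant states $|211\rangle$ and $|322\rangle$. In the orbital plane $|\varphi|\propto y^{n-1}e^{-\kappa y}$, and we write

$$
\kappa=1/n,\qquad E=-\kappa^2/2,\qquad \nu=q/\kappa=nq .
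$$

We first follow the wave through the barrier between the holes. Setting $\psi_1=e^{-iEt}\varphi F$ in Eq. (5) gives

$$
\kappa\,\partial_yF+W_1F=i\partial_tF+\frac12\nabla^2F+(\nabla\ln\varphi+\kappa\hat{\mathbf y})\cdot\nabla F . \tag{6}
$$

The right-hand side is small for large $R$ (see Appendix A). On the axis, at $\mathbf y_1=s\mathbf R$, we have $W_1=-(q/R)[(1-s)^{-1}-1-s]$. Integrating from $F=1$ at the host, we find

$$
F=(1-s)^{-\nu}\exp\left[-\nu\left(s+\tfrac12s^2\right)\right]. \tag{7}
$$

Next, surround the companion by a sphere of radius $d$, with $1\ll d\ll R$. Let $\vartheta$ be the angle from the direction of the host, and let $\theta(t)$ be the value of $S_1-S_2$ at $\mathbf X_2$. The incident wave is concentrated near $\vartheta=0$, where

$$
\psi_2\simeq e^{-iEt+i\theta}\,\varphi(\mathbf R)\,e^{-3\nu/2}\,(R/d)^\nu\, e^{\kappa d\cos\vartheta}.
$$

Its average over the sphere is

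$$
\bar\psi_2\simeq e^{-iEt+i\theta}\,\varphi(\mathbf R)\,e^{-3\nu/2}(2\kappa R)^{\nu}\;\frac{e^{\kappa d}}{(2\kappa d)^{1+\nu}} . \tag{8}
$$

For a circular orbit, Eq. (4) gives $\dot\theta=3(q-1)/2a$, and $\varphi(\mathbf R)\propto e^{im\Omega t}$. The companion therefore sees the single frequency

$$
\omega=E-\frac{3(q-1)}{2a}-m\Omega . \tag{9}
$$

Inside the sphere $W_2$ is negligible, and the spherical average solves the radial Coulomb equation. With $\kappa'=\sqrt{-2\omega}$ and $\nu'=q/\kappa'$, the regular solution is

$$
\bar\psi_2=\psi_2(0)\,e^{-\kappa'y}\,{}_1F_1(1-\nu';2;2\kappa'y)\simeq\frac{\psi_2(0)}{\Gamma(1-\nu')}\,\frac{e^{\kappa'y}}{(2\kappa'y)^{1+\nu'}} . \tag{10}
$$

The wave scattered by the companion decays outward, so the coefficient of the growing term is fixed by the incident wave alone. Since $\omega-E=\mathcal O(1/a)$, Eqs. (8) and (10) have the same dependence on the radius. Matching them yields

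$$
\gamma=\mathcal A\,\Gamma(1-\nu')^2\,f(a), \tag{11}
$$

$$
f(R)\equiv|\varphi(\mathbf R)|^2\,(2\kappa R)^{2\nu}\,e^{-3\nu}. \tag{12}
$$

For $q\to0$ this reduces to the horizon area times the unperturbed density, as in Ref. [5]. For comparable masses, the attraction of the companion enhances the density by a large power of the separation. Holding the holes fixed would replace $e^{-3\nu}$ by $e^{-2\nu}$. The fixed-center rate is therefore wrong by a factor that does not tend to one at large separation.

The poles at integer $\nu'$ are resonances with the $s$ levels of the companion. Their regularization is given in Appendix B. Between the poles, the reflection formula gives

$$
|\Gamma(1-\nu')|=\frac{\pi}{\Gamma(\nu')\,|\sin\pi\nu'|}\ \ge\ \frac{\pi}{\Gamma(\nu')} . \tag{13}
$$

Thus no choice of mass ratio switches the absorption off.

## IV. Cloud absorption in eccentric orbits

Equations (7) and (8) hold for an eccentric orbit with the instantaneous $\mathbf R(t)$. Only the phase has to be recomputed. With $\mathbf V_1=-q\dot{\mathbf R}/Z$, $\mathbf V_2=\dot{\mathbf R}/Z$ and $|\dot{\mathbf R}|^2=Z(2/R-1/a)$, Eq. (4) gives

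$$
\theta=-\frac qZR\dot R+(q-1)\int^t\left(\frac2R-\frac1{2a}\right)dt .
$$

The Kepler identity $d(R\dot R)/dt=Z(1/R-1/a)$ reduces this to

$$
\theta=\frac{q-2}{Z}\,R\dot R+\frac{3(q-1)}{2a}\,t . \tag{14}
$$

The periodic part of the incident amplitude is then

$$
\mathcal S(t)=\varphi(\mathbf R)\,(2\kappa R)^\nu e^{-3\nu/2}\exp\left(i\,\frac{q-2}{Z}R\dot R\right)=\sum_g\mathcal S_g\,e^{-ig\Omega t}, \tag{15}
$$

with $|\mathcal S|^2=f(R)$. Each harmonic is matched to Eq. (10) at its own frequency. Cross terms vanish in the time average, and we obtain

$$
\begin{aligned}
&\gamma=\sum_g\gamma_g,\qquad \gamma_g=\mathcal A\,\Gamma(1-\nu_g)^2\,|\mathcal S_g|^2,\\
&\nu_g=\frac{q}{\sqrt{-2\omega_g}},\qquad \omega_g=E-\frac{3(q-1)}{2a}+g\Omega .
\end{aligned} \tag{16}
$$

No expansion in $e$ or $q$ has been made. A circular orbit has only the harmonic $g=-m$.

The harmonics that carry the weight have $\omega_g-E=\mathcal O(1/p)$, as shown in Appendix A. Hence $\nu_g=\nu+\mathcal O(1/p)$. Equation (13) and Parseval's identity then give, at leading order,

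$$
\gamma\ \ge\ \frac{\pi^2\mathcal A}{\Gamma(\nu)^2}\,\langle f(R)\rangle . \tag{17}
$$

If $\nu$ is not an integer, we have more precisely $\gamma\simeq\mathcal A\,\Gamma(1-\nu)^2\langle f\rangle$.

## V. Survival of superradiant clouds

### A. Initial conditions

We consider a cloud that grew at large separation around a hole whose spin lies along the orbital axis. The mass $M_{c,0}$ denotes whatever remains after the earlier fine and hyperfine resonances.

For fixed holes, $|211\rangle$ separates into $p_x$ and $p_y$ orbitals, and the $p_y$ half vanishes at the companion [13]. That protection is lost in a rotating binary. The Coriolis splitting $\Omega\sim a^{-3/2}$ greatly exceeds the tidal splitting, which is $\mathcal O(a^{-3})$, so $m$ remains a good quantum number. The same holds in an eccentric orbit, whose averaged quadrupole field is axisymmetric. The whole cloud therefore decays at the rate (16).

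We assume below that the cloud stays in its level until it is absorbed. Transitions to other shells of the host, and ionization, require frequencies $\sim p^{3/2}$ times the pericenter frequency. Their amplitudes are exponentially small in $p^{3/2}$, and so are negligible beside tunneling at large $p$. Absorption by the host adds a further loss, which we omit. Resonant transfer to $\ell>0$ levels of the companion [12] is discussed in Sec. VII.

### B. Cloud depletion

Write $M_c=M_{c,0}e^{-\tau}$. For a circular $|211\rangle$ cloud we have $|\varphi(\mathbf R)|^2=R^2e^{-R}/64\pi$ and $\nu=2q$. If $2q$ is not an integer, Eqs. (3) and (11) give

$$
\tau(a)=\frac{5\tilde r_+\,q\,e^{-6q}\,\Gamma(1-2q)^2}{512\,(1+q)\,\alpha^2}\;\Gamma(6+4q,\,a), \tag{18}
$$

where $\Gamma(s,x)$ is the upper incomplete gamma function. The optical depth grows as $\alpha^{-2}$. By contrast, the $|21{-1}\rangle$ channel kept in Ref. [9] was estimated there to scale as $\alpha^{2}$.

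For equal masses, Eq. (9) gives $\nu'\simeq2-8\Omega$, which is close to the $|200\rangle$ pole. Neglecting fine structure, $\Gamma(1-\nu')^2\simeq a^3/128$, and

$$
\tau(a)=\frac{5\tilde r_+e^{-6}}{2^{17}\alpha^2}\,\Gamma(13,a).
$$

For $\alpha=0.1$ this reaches unity at $a\approx30$.

We now derive a bound that does not depend on the eccentricity or its history. In terms of the true anomaly $\phi_*$, we have $1/R=(1+e\cos\phi_*)/p$ and

$$
\langle f\rangle=\frac{(1-e^2)^{3/2}}{p^2}\int_0^{2\pi}\frac{d\phi_*}{2\pi}\,h,\qquad h\equiv R^2f\propto R^{b}e^{-2\kappa R},
$$

where $b=2(n+\nu)$. As a function of $w=1/R$,

$$
\frac{w^2}{h}\frac{d^2h}{dw^2}=(2\kappa R-b-1)^2-(b+1).
$$

So $h$ is convex in $w$ whenever $2\kappa R>b+1+\sqrt{b+1}$. This holds on the whole orbit for large $p$, because $R\ge p/2$. The mean of $w$ over $\phi_*$ is $1/p$, and Jensen's inequality gives

$$
\langle f\rangle\ \ge\ (1-e^2)^{3/2}f(p). \tag{19}
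$$

The factor $(1-e^2)^{3/2}$ cancels against the same factor in Eq. (3). Using Eq. (17) and $1+\frac78e^2\le\frac{15}8$, we arrive at

$$
M_c(p)\le M_{c,0}\,e^{-\tau_*(p)},\qquad \tau_*(p)=\frac{\pi^3\,\tilde r_+\,q}{3(1+q)\,\Gamma(\nu)^2\,\alpha^2}\int_p^\infty x^3f(x)\,dx . \tag{20}
$$

Backreaction cannot carry the binary quickly through the absorbing region. The orbital angular momentum is $L=m_1m_2\sqrt{p/Z}$, where $m_{1,2}$ are the masses of the two bodies including their clouds. The sum $L+mM_c$ changes only through radiation, and each mass changes by at most $M_{c,0}$. Whatever the cloud does to $e$, it shifts $p$ in Eq. (20) only by a relative amount $\mathcal O(M_{c,0}/\min(1,q))$.

For $|211\rangle$, the bound reads

$$
\tau_*(p)=\frac{\pi^2\,\tilde r_+\,q\,e^{-6q}}{192\,(1+q)\,\Gamma(2q)^2\,\alpha^2}\;\Gamma(6+4q,\,p). \tag{21}
$$

Let $p_*$ be the point where $\tau_*=1$. At fixed $q$,

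$$
p_*=2\ln(1/\alpha)+(5+4q)\ln\ln(1/\alpha)+\mathcal O(1).
$$

This diverges as $\alpha\to0$, so the cloud is absorbed in the regime where our expansion holds. For the least absorbing spin, $\tilde r_+=1$, Eq. (21) gives the following values of $p_*$.

| | $q=1/2$ | $q=1$ | $q=3/2$ |
|---|---|---|---|
| $\alpha=0.1$ | 18 | 24 | 28 |
| $\alpha=0.01$ | 25 | 31 | 35 |

These are leading-order estimates. For $q=1$ the level reaches the top of the Roche barrier near $a\approx20$, so the prefactor may have corrections of order one. However, a factor of ten in $\tau_*$ moves $p_*$ by only about 4. For $q=1$ and $\alpha=0.1$, we have $\tau_*(20)\approx11$ even without the enhancement from the nearby pole. The molecular transitions of Ref. [9], at $a=8.48$ and $a=2.79$, lie far inside this separation.

## VI. Implications for orbital evolution

We first show that adiabatic evolution does not excite eccentricity. Neglect absorption and ionization, and let $H$ and $\mathcal J$ be the total energy and angular momentum of the holes and the cloud. A circular orbit with a stationary cloud rotates rigidly. It is therefore a stationary point of $H-\Omega\mathcal J-KM_c$, where $\Omega$ is now the exact rotation frequency and $K$ is the eigenvalue in the corotating frame. Along any smooth family of such states,

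$$
dH=\Omega\,d\mathcal J+K\,dM_c . \tag{22}
$$

This is the Newtonian form of the first law of binary mechanics [18]. It holds for any mass ratio and to all orders in the Coriolis term.

A rigidly rotating source radiates with $\dot H=\Omega\dot{\mathcal J}$. At fixed $M_c$, this is exactly the ratio needed to stay on the family, and no energy is left over for radial motion. For an eccentric orbit away from resonances, the averaged Hamiltonian depends only on the actions. The cloud then shifts the frequencies but does not change the actions.

The equations of Ref. [9] instead give $de^2/d\ln a=A-B\neq0$ at $e=0$, where $A$ and $B$ are built from the energy and angular momentum of the cloud. This term results from using the unperturbed Kepler frequency for the ratio of the two fluxes. As a test, take a pointlike cloud without angular momentum, whose energy per unit mass is $E-q/a$. Their definitions give $A=0$ and $B=2M_c$, and predict growth. Yet this system is simply a Kepler binary with a heavier component, which stays circular.

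Absorption does change the orbit. Introduce the action $\Lambda=m_1m_2\sqrt{a/Z}$, so that $L=\Lambda\sqrt{1-e^2}$ and the orbital energy is $-(m_1m_2)^3/(2Z\Lambda^2)$. When a mass $dM$ is absorbed in harmonic $g$, we have $dm_2=-dm_1=dM$. The internal energy of body 1 changes by $-E\,dM$, and that of hole 2 by $\omega_g\,dM$. Energy conservation therefore reads

$$
\Omega\,d\Lambda+\frac{3(q-1)}{2a}\,dM=(E-\omega_g)\,dM .
$$

An $s$ wave adds no spin to the hole, so the angular momentum released by the cloud goes to the orbit. With $\omega_g$ from Eq. (16), we find

$$
\dot\Lambda=-M_c\sum_g g\,\gamma_g,\qquad \dot L=m\,M_c\,\gamma . \tag{23}
$$

These terms add to the gravitational-wave losses. A circular orbit has $g=-m$, so $\dot\Lambda=\dot L$ and it remains circular.

If $\nu$ is not an integer, the gamma function factors out of the sums at leading order. The mean harmonic $\bar g$ then follows from the phase of Eq. (15):

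$$
\bar g\,\Omega=-\left\langle (q-2)\left(\frac1R-\frac1a\right)+m\dot\phi_*\right\rangle_{\!f},\qquad \langle X\rangle_f\equiv\frac{\langle fX\rangle}{\langle f\rangle}.
$$

Using $1-e^2=L^2/\Lambda^2$ and $\Lambda\Omega a=q$, we obtain the change of eccentricity per unit absorbed mass,

$$
\frac{e}{1-e^2}\frac{de}{dM}=\frac{q-2}{q}\left\langle\frac aR-1\right\rangle_{\!f}. \tag{24}
$$

We have dropped the terms proportional to $m$, which are of relative order $p^{-1/2}$. Both $f$ and $1/R$ decrease with $R$, and $\langle a/R\rangle=1$. The average in Eq. (24) is therefore positive. Asymptotically, absorption increases the eccentricity for $q>2$ and decreases it for $q<2$.

For $e\ll1$, the weight is $f\propto\exp(2\kappa ae\cos\Omega t)$, and

$$
\frac{de}{dM}=\frac{q-2}{q}\,\frac{I_1(2\kappa ae)}{I_0(2\kappa ae)} . \tag{25}
$$

At any eccentricity, $a/R-1\le e/(1-e)$ limits the total effect to

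$$
|\Delta\ln(1+e)|\le M_{c,0}\,|q-2|/q .
$$

Equation (24) is the tunneling counterpart of the secular equations for stellar mass transfer at periastron [19]. Its threshold shifts appreciably at finite $p$. The dropped terms alone replace $q-2$ by $q-2+2m\sqrt{Z/p}$.

Near a pole the harmonics must be kept separate. For $\kappa ae\ll1$, the sidebands $g=-m\mp1$ have $|\mathcal S_g|^2\simeq f(a)(\kappa ae/2)^2$. By Eq. (23), they change $\Lambda-L\simeq\Lambda e^2/2$ by $\pm dM$. When one of them is resonantly enhanced,

$$
\frac{d\ln e}{dt}\simeq\frac{M_c\,\mathcal A f(a)\,(\kappa a)^2}{4\Lambda}\left[\Gamma(1-\nu_{-m-1})^2-\Gamma(1-\nu_{-m+1})^2\right]. \tag{26}
$$

For an equal-mass $|211\rangle$ cloud with $\Omega\gg\alpha^2$, the second term lies at the $|200\rangle$ pole. The benchmark system of Ref. [9] is thus circularized by its cloud.

For $q$ slightly above one, the first term is resonant when

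$$
2\Omega+\frac{3(q-1)}{2a}=\frac{q^2-1}{8}.
$$

Here the cloud amplifies a small eccentricity, much as in the tidal resonances of Refs. [6,7]. This channel can supply at most $e\simeq\sqrt{2M_{c,0}/\Lambda}$, which is about $0.2$ for $M_{c,0}=0.1$ and $a=30$.

Finally, we can bound what reaches the detectors without following any resonance. Choose $p_d$ with $\tau_*(p_d)\gg1$. At smaller separations the cloud is gone, and the binary follows the vacuum relation [17]

$$
p\propto e^{12/19}\left(1+\tfrac{121}{304}e^2\right)^{870/2299}.
$$

The right-hand side increases with $e$, and $e<1$ at $p_d$. Hence

$$
e(p)\le1.23\,(p/p_d)^{19/12}. \tag{27}
$$

For $q=1$ and $\alpha=0.1$ we may take $p_d=20$, which gives $e\le0.011$ at one Bohr radius. For $M_1=5M_\odot$ this corresponds to a gravitational-wave frequency of 18 Hz. The bound is an order of magnitude below the value found in Ref. [9], and it allows the cloud to have produced any eccentricity at all. If $e\le0.3$ at $p_d$, the remainder is below $3\times10^{-3}$.

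For these parameters the absorption itself takes place near $0.1$–$0.2$ Hz. At fixed black hole mass this frequency grows roughly as $\alpha^3$, so the bound in the LVK band weakens for larger $\alpha$.

## VII. Conclusion and discussion

We have derived the absorption rate of a gravitational atom by a distant black hole companion, and its backreaction, for arbitrary mass ratio and eccentricity. At small $\alpha$, an aligned cloud is absorbed while it is still tunneling, before it can become a common envelope. Adiabatic evolution creates no eccentricity. Absorption can create it, but at separations large enough for gravitational radiation to remove most of it afterward.

The result has several limits.

- **Other levels.** We have not followed resonant transfer to $\ell>0$ levels of the companion. Such a transfer preserves reflection parity and nearly preserves $\kappa$. Our derivation uses only the tail of the state in the orbital plane, so we expect it to apply again with the holes interchanged.
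- **Two identical clouds.** The tunneling amplitude can then interfere with the small $s$-wave admixture that tides induce at each host. One is exponential in $R$ and the other a power law, so they can cancel only near isolated separations.
- **Odd states.** A state that is odd under reflection in the orbital plane vanishes at both holes and escapes this channel. Misaligned clouds may contain such a part, depending on their spin-orbit history [20].
- **Self-gravity.** It changes $\kappa$ by $\mathcal O(M_c)$ and moves the resonances. These shifts disappear as the cloud drains.
- **Other systems.** The bound does not cover clouds that are replenished at small separation [10], or companions without a horizon. In particular, it does not constrain the neutron star–black hole event GW200105 [21], although the argument against adiabatic growth still applies there.

A numerical solution of Eq. (1) would fix the corrections to the prefactor at $p\sim20$–$30$. It would also be useful to follow the odd states, which remain candidates for a common envelope of superradiant origin.

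## Appendix A: Accuracy of the matching

We work at fixed $n$ and $q$. The amplitude (15) is appreciable only within $\mathcal O(1/\kappa)$ of the pericenter distance. Since $\ddot R=\mathcal O(R^{-2})$, in this window $\dot R=\mathcal O(1/R)$. Equation (14) also gives $\dot\theta=\mathcal O(1/R)$. Both the modulus and the phase of $\mathcal S$ thus vary at a rate of at most $\mathcal O(1/R)$. This implies $\omega_g-E=\mathcal O(1/R)$ for the significant harmonics.

Consider Eq. (6) near the axis, at distance $x$ from the companion. There $|\nabla\ln F|=\mathcal O(1/x)$, and the orbital speed is $v=\mathcal O(R^{-1/2})$. After division by $F$, the three terms on the right are $\mathcal O(v/x)$, $\mathcal O(1/x^2)$ and $\mathcal O(1/Rx)$. Integrating them up to the sphere changes $\ln F$ by $\mathcal O(R^{-1/2}\ln R)+\mathcal O(1/d)$. In the core of the host atom, ordinary tidal perturbation theory applies and gives smaller corrections.

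The average in Eq. (8) is dominated by a cap of transverse size $\sqrt{d/\kappa}$. Replacing the slowly varying factors by their limiting values on the axis costs $\mathcal O(1/d)+\mathcal O(d/R)$.

The change of frame also contains a factor $e^{-i\dot{\mathbf R}\cdot\mathbf y_2}$. Its radial part is a phase $\dot Rd=\mathcal O(d/R)$. Its transverse part averages over the cap to $1+\mathcal O(v^2d)=1+\mathcal O(d/R)$.

The asymptotic form in Eq. (10) has relative error $\mathcal O(1/d)$. Replacing $\kappa'$ and $\nu'$ by $\kappa$ and $\nu$ outside the gamma function costs $\mathcal O(d/R)$. The potential $W_2$ contributes $\mathcal O(d^3/R^3)$, except within $\mathcal O(R^{-3})$ of a level of the companion.

Choosing $d=\sqrt R$, the total relative error is $\mathcal O(R^{-1/2}\ln R)$.

## Appendix B: Poles and consistency checks

Near the level $|n'00\rangle$ of the companion, with energy $E_{n'}$, we have $|\Gamma(1-\nu_g)|\simeq\kappa^2/(n'!\,|\omega_g-E_{n'}|)$. Including the width $\gamma_{n'}=\mathcal A\kappa^3/\pi$ of the level, Eq. (16) becomes

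$$
\gamma_g=\frac{\gamma_{n'}\,|T_g|^2}{(\omega_g-E_{n'})^2+\gamma_{n'}^2/4},\qquad |T_g|^2=\frac{\pi\kappa\,|\mathcal S_g|^2}{(n'!)^2}. \tag{B1}
$$

This is the decay rate of a state coupled with amplitude $T_g$ to an absorbing level. Fine structure only shifts the detuning. If $|T_g|$ exceeds both the detuning and the width, the rate saturates at order $\gamma_{n'}$. That is still far above the right-hand side of Eq. (17).

*Fixed centers.* For $q=1$ and $n=n'=1$, Eq. (B1) gives the level splitting

$$
2|T|=4R\,e^{-R-3/2}.
$$

For fixed holes the $s^2$ term in Eq. (7) is absent, and the splitting becomes $4R\,e^{-R-1}$. This is the known asymptotic result for the hydrogen molecular ion [14].

*Reciprocity.* The derivation uses only the tail of the initial state, so we may apply it to two $s$ levels $n_1$ and $n_2$, with $\kappa_j=Z_j/n_j$. For a circular orbit it gives

$$
|T|=\frac{\kappa\,(2\kappa R)^{n_1+n_2}}{2R\;n_1!\,n_2!}\;e^{-\kappa_1R-3n_2/2}.
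$$

At resonance this must be symmetric in the two holes, which requires $(\kappa_1-\kappa_2)R=\frac32(n_1-n_2)$. To leading order, this is precisely the resonance condition given by Eq. (9). The factors $3/2$ in Eqs. (8) and (9), which were obtained separately, are thus consistent.

*Newtonian balance.* Remove a mass $dM$ from the cloud at $\mathbf X_2$, where it moves with velocity $\mathbf V_1$, and add it to hole 2. The center of mass of body 1 recedes and hole 2 is slowed:

$$
d\mathbf R=\mathbf R\,dM,\qquad d\dot{\mathbf R}=-\dot{\mathbf R}\,dM/q .
$$

It follows that

$$
d\ln p=2\left(1-\frac1q\right)dM,\qquad d\ln a=\left[\frac{2a}{R}-\frac2q\left(\frac{2a}{R}-1\right)\right]dM .
$$

Their difference is $d\ln(1-e^2)=-2(1-2/q)(a/R-1)\,dM$. Averaging with the absorption rate reproduces Eq. (24).
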